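\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\dagger}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\non}{\nonumber}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\detm}{\det\nolimits_{-}}
\newcommand{\ha}{\hat a}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Dynamics and control of a qubit in a partially polarized spin environment: an asymptotically exact master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the master equation of a central spin-$1/2$ coupled by an inhomogeneous hyperfine interaction to a partially polarized bath of $N$ spins of arbitrary length. Its coefficients follow from determinants of single-particle matrices. We prove that they reproduce the exact dynamics as $N\to\infty$, over times long enough for the inhomogeneity to act. At any fixed nonzero polarization the solution covers every magnetic field, including the electron-nuclear resonance. Away from resonance it also covers unpolarized baths and time-dependent longitudinal control. For a homonuclear bath we obtain the long-time decoherence rate in closed form, to all orders in the hyperfine coupling. We also find a leakage elimination sequence that removes the decoherence with pulses spaced by many Larmor periods.
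\end{abstract}

\maketitle

\section{Introduction}

An electron spin in a quantum dot interacts with $N\sim10^4$--$10^6$ nuclear spins. This environment has a long memory, which makes it both the main source of decoherence and a possible quantum register~\cite{Taylor,Kurucz}. To exploit or suppress the memory one needs a master equation that remains reliable when the coupling is not weak.

Exact master equations are known for equal couplings~\cite{Breuer,Bhatt}. For unequal couplings, Jing and Wu~\cite{JW} derived one for a fully polarized bath, where a single excitation is involved~\cite{Khaetskii}, and included control by a leakage elimination operator (LEO)~\cite{LEO}. At partial polarization the Bethe ansatz~\cite{Bortz,Faribault} is practical only for tens of spins. For large baths there are three main analytical theories. Let $\mathcal A$ be the total hyperfine coupling and $\Om$ the detuning of the electron. The expansion of Coish, Fischer and Loss~\cite{Coish08,Coish10} requires $|\Om|\gtrsim\mathcal A$. The ring-diagram sum of Cywi\'nski, Witzel and Das Sarma~\cite{Cywinski} assumes an unpolarized bath and an effective Hamiltonian whose accuracy beyond $t\sim N/\mathcal A$ was left open. The resummation of Barnes, Cywi\'nski and Das Sarma~\cite{Barnes} allows any polarization, but requires $t\ll N/\mathcal A$ and $|\Om|\gg\mathcal A/\sqrt N$. None of them comes with an error bound, and the first two disagree on whether the final decay is algebraic~\cite{Coish10,Deng} or exponential~\cite{Cywinski}.

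This paper solves the full hyperfine model for large $N$, with error bounds, up to any fixed multiple of $N/\mathcal A$. For a bath with nonzero polarization no condition on the field remains. The solution contains the formulas of Refs.~\cite{Coish08,Cywinski,Barnes} for homonuclear free decay as special cases. We use it to find the decoherence rate to all orders in $\mathcal A/\Om$, to decide between the two decay laws, and to identify the property of an LEO pulse sequence that governs its performance.

\section{Exact master equation}

Consider the Hamiltonian
\begin{equation}\label{H}
H=[\om_0+r(t)]S_z+\sum_k\om_kI_k^z+\sum_kA_k\,\bm S\cdot\bm I_k,
\end{equation}
where $r(t)S_z$ is the LEO control and the bath spins have lengths $I_k\le I_{\max}$. The total $z$ component of spin is conserved, so a common Larmor frequency can be subtracted from $\om_0$ and all $\om_k$. We then choose units in which $|A_k|,|\om_k|\le1$, and define $N\equiv\sum_kA_k^2\ge1$. In a homonuclear dot $\mathcal A\sim N$, and the unit of time is of order $N/\mathcal A$.

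The bath starts in an arbitrary Zeeman state $|\bm m\ra=\bigotimes_k|m_k\ra$. For a mixture of such states, thermal or narrowed, the dynamical maps and error bounds below are averaged over $\bm m$. With $U$ the propagator of $H$ and $\si=\pm\frac12$ (or $\up,\dn$), define
\begin{equation}\label{Gdef}
G_{\si\si'}(t)=\la\bm m|\,\la\si'|U^\da|\si'\ra\la\si|U|\si\ra\,|\bm m\ra,\quad G\equiv G_{\up\dn}.
\end{equation}
The conservation law separates populations from coherences:
\begin{equation*}
\rho_{\up\dn}(t)=G\rho_{\up\dn}(0),\quad
\rho_{\up\up}(t)=\Lambda\rho_{\up\up}(0)+1-G_{\dn\dn},
\end{equation*}
where $\Lambda=G_{\up\up}+G_{\dn\dn}-1$. Differentiating and eliminating $\rho(0)$ gives, wherever $\Lambda G\neq0$, an exact equation of the standard phase-covariant form~\cite{Smirne},
\begin{equation}\label{ME}
\partial_t\rho=-i\Delta[S_z,\rho]+\sum_{j=\pm,z}\gamma_j\Big(S_j\rho S_j^\da-\tfrac12\{S_j^\da S_j,\rho\}\Big),
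\end{equation}
with
\begin{align*}
\Delta&=-{\rm Im}\frac{\dot G}{G},&
\gamma_z&=\frac{\dot\Lambda}{\Lambda}-2{\rm Re}\frac{\dot G}{G},\\
\gamma_+&=\Lambda\,\partial_t\frac{1-G_{\dn\dn}}{\Lambda},&
\gamma_-&=\Lambda\,\partial_t\frac{1-G_{\up\up}}{\Lambda}.
\end{align*}
At full polarization $G_{\dn\dn}=1$ and $G_{\up\up}=|G|^2$, so $\gamma_+=\gamma_z=0$ and the equation of Ref.~\cite{JW} follows. The task is to find $G_{\si\si'}$ in general.

We adapt the bosonic description of polarized nuclei~\cite{Song,Christ} by expanding around $|\bm m\ra$ itself. Each site carries two modes $l=(k,\pm)$, whose quanta raise or lower $m_k$. Set $A_l=A_k$, $\om_l=\om_k$, $\eta_l=\pm1$, and
\begin{equation*}
a_l=\tfrac12A_k\sqrt{c_{k\pm}},\qquad c_{k\pm}=I_k(I_k+1)-m_k(m_k\pm1).
\end{equation*}
Modes with $a_l=0$ are omitted. Let $b_l$ be boson operators with vacuum $|0\ra$. Put $d_l=b_l$ for $\eta_l=1$ and $d_l=b_l^\da$ for $\eta_l=-1$, so that $[d_l,d_{l'}^\da]=\eta_l\delta_{ll'}$. Up to a constant, the bosonic counterpart of $H$ is
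\begin{equation}\label{Hb}
H_b=[\Om+r(t)]S_z+V_{S_z}+S_+B+S_-B^\da,
\end{equation}
where $\Om=\om_0+\sum_kA_km_k$ and
\begin{equation*}
B=\sum_la_ld_l,\qquad V_z=\sum_l\eta_l(\om_l+zA_l)b_l^\da b_l.
\end{equation*}
We also need
\begin{equation*}
\alpha^2=\sum_la_l^2,\quad g^2=[B,B^\da]=\sum_l\eta_la_l^2,\quad p=\frac{g^2}{\alpha^2},
\end{equation*}
and the unit vector $\ha=a/\alpha$. Note that $N/4\le\alpha^2\le I_{\max}(I_{\max}+1)N/2$. The number $p$ is a coupling-weighted polarization. After a global spin flip, if necessary, $0\le p\le1$.

The accuracy of this replacement is not obvious, since $B\sim\sqrt N$ and the evolution spans many Rabi periods. It is established in the Appendix in the following form. Let $\hat n=\sum_lb_l^\da b_l$ and $\|\psi\|_{(j)}=\|(\hat n+1)^j\psi\|$. Call $\psi$ {\em delocalized} if, for all integers $j\ge0$ and all $l,l'$,
\begin{gather}\non
\|\psi\|_{(j)}\le C_j,\qquad\|b_l\psi\|_{(j)}\le C_j|\ha_l|,\\
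\|b_lb_{l'}\psi\|_{(j)}\le C_j|\ha_l\ha_{l'}|.\label{deloc}
\end{gather}
Suppose that $\psi_0(t)$ is normalized and delocalized for $t\le T$, and that $\psi_0(0)$ is the initial qubit state times $|0\ra$. Let $\rho_0(t)$ be its reduced qubit state. Then for any correction $\psi_1(t)$, with residual $R=(i\partial_t-H_b)(\psi_0+\psi_1)$,
\begin{equation}\label{bound}
\|\rho-\rho_0\|_{\tr}\le C\Big[\frac1{\sqrt N}+\max_{s\le t}\|\psi_1\|_{(2)}+\int_0^t\!ds\,\|R\|\Big].
\end{equation}
Constants $C$ depend only on $T$, $I_{\max}$ and parameters that we name explicitly. They do not depend on the number of spins.

The bath evolutions that appear below are generated by forms $Q(M)=\sum_{ll'}d_l^\da\eta_lM_{ll'}d_{l'}$ with $\eta M$ Hermitian. Write $\eta$, $\bm A$ and $\bm\om$ for the diagonal matrices of $\eta_l$, $A_l$ and $\om_l$. Write $\detm$ and $\tr_-$ for the determinant and trace of the block with $\eta_l=-1$. With $M_z=\bm\om+z\bm A$,
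\begin{equation*}
V_z=Q(M_z)+\tr_-M_z,\qquad B^\da B=Q(\eta aa^T).
\end{equation*}
If $i\dot{\mathcal U}=Q(M)\mathcal U$ and $i\dot u=Mu$, both starting from the identity, then $\mathcal U^\da d\,\mathcal U=ud$ and $u^\da\eta u=\eta$. In block form the last relation gives
\begin{equation}\label{pseudo}
u_{--}^\da u_{--}=1+u_{+-}^\da u_{+-},
\end{equation}
so $u_{--}$ is invertible. The vacuum amplitude is
\begin{equation}\label{vac}
Z\equiv\la0|\mathcal U|0\ra=1/\detm u.
\end{equation}
Formulas of this kind are classical~\cite{BB}, and we derive this one to fix its phase. For $\eta_l=\eta_{l'}=-1$ put $X_{l'l}=\la0|d_l^\da\,\mathcal Ud_{l'}|0\ra$. Then $\la0|d_l^\da d_{l''}\mathcal U|0\ra=(uX)_{l''l}$ for every $l''$. Taking $\eta_{l''}=-1$ gives $X=Zu_{--}^{-1}$. Hence $i\dot Z=-Z\,\tr[(Mu)_{--}u_{--}^{-1}]=-iZ\,\partial_t\ln\detm u$, which is Eq.~(\ref{vac}).

We first consider a qubit that is kept off resonance by the field or by the control. Define
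\begin{gather}\non
\theta(t)=\int_0^tds\,[\Om+r(s)],\quad
\zeta(t)=\zeta(0)-i\int_0^tds\,e^{-i\theta(s)},\\
\xi=e^{i\theta}\zeta,\qquad\nu={\rm Re}\,\xi,\qquad\xi_*=\max_{s\le t}|\xi(s)|.\label{xi}
\end{gather}
Instantaneous pulses, which are jumps of $\theta$, are allowed. The constant $\zeta(0)$ is free and is chosen to make $\xi_*$ small. Without control we take $\xi=\nu=1/\Om$.

In the frame rotating with $\theta$, $H_b=V_{S_z}+(e^{i\theta}S_+B+{\rm h.c.})$. For the initial state $|\si\ra$ take $\psi_0=|\si\ra\phi_\si$, where $i\dot\phi_\si=K_\si\phi_\si$, $\phi_\si(0)=|0\ra$, and
\begin{equation}\label{K}
K_\up=V_{1/2}+\nu BB^\da,\qquad K_\dn=V_{-1/2}-\nu B^\da B.
\end{equation}
This is a time-dependent version of the hyperfine-mediated interaction~\cite{Yao,Coish08}. The two corrections are
\begin{align*}
\psi_1^\up&=\zeta|\dn\ra B^\da\phi_\up-\tfrac12|\zeta|^2|\up\ra BB^\da\phi_\up,\\
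\psi_1^\dn&=-\zeta^*|\up\ra B\phi_\dn-\tfrac12|\zeta|^2|\dn\ra B^\da B\phi_\dn,
\end{align*}
and superpositions follow by linearity. Since $i\dot\zeta=e^{-i\theta}$ and $\partial_t|\zeta|^2=-2\,{\rm Im}\,\xi$, the leading terms of the residual cancel. For $\si=\,\up$ there remains
\begin{align*}
R={}&\tfrac12|\zeta|^2|\up\ra(V_{1/2}BB^\da-BB^\da K_\up)\phi_\up\\
&+\zeta|\dn\ra(B^\da K_\up-V_{-1/2}B^\da)\phi_\up\\
&+\tfrac12|\zeta|^2e^{-i\theta}|\dn\ra B^\da BB^\da\phi_\up.
\end{align*}
The case $\si=\,\dn$ follows from $\up\,\leftrightarrow\,\dn$, $B\leftrightarrow B^\da$, $\theta\to-\theta$ and $\zeta\to-\zeta^*$.

The Appendix shows that $\phi_\si$ is delocalized, with constants depending on an upper bound for
\begin{equation}\label{kappa}
\kappa=\min\Big\{\frac2p,\ \alpha^2\max_{s\le t}\Big|\int_0^sds'\,\nu\Big|\Big\}.
\end{equation}
In the norms $\|\cdot\|_{(j)}$ each $B$ or $B^\da$ costs a factor $C\alpha$, each $V$ a factor $C$, and each $K$ a factor $C(1+\alpha^2\xi_*)$. For $\alpha\xi_*\le1$ this gives $\|\psi_1\|_{(2)}\le C\alpha\xi_*$ and $\|R\|\le C(\alpha\xi_*+\alpha^3\xi_*^2)$. The overlap $\la\phi_\dn|\phi_\up\ra$ follows from Eq.~(\ref{vac}). We arrive at $G_{\up\up}=G_{\dn\dn}=1$ and
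\begin{gather}\label{GI}
G(t)=\frac{\exp[-i\theta(t)-ig^2\int_0^tds\,\nu]}{\detm\big(e^{i\bm At}u_\dn^{-1}u_\up\big)},\\
i\dot u_\si=[M_\si+2\si\nu(t)\,\eta aa^T]u_\si,\qquad u_\si(0)=1.\non
\end{gather}
By Eq.~(\ref{bound}), the error of this solution is
\begin{equation}\label{errI}
\|\rho-\rho_0\|_{\tr}\le C_\kappa\big(N^{-1/2}+N^{1/2}\xi_*+N^{3/2}\xi_*^2\,t\big),
\end{equation}
which holds trivially if $\alpha\xi_*>1$. For free evolution with $|\Om|\gtrsim N$ the error is $O(N^{-1/2})$ at every polarization, including $p=0$.

We next consider the resonant region, where the qubit really flips. Let $p>0$ and let the field be constant, with $r$ absorbed into $\Om$. Then $\beta=B/g$ is a normalized boson, and
\begin{equation*}
H_0=\Om S_z+g(S_+\beta+S_-\beta^\da)
\end{equation*}
is a Jaynes-Cummings Hamiltonian. Its eigenstates $|\mu\ra$ have excitation number $n=\beta^\da\beta+S_z+\frac12$. For $n\ge1$ their energies are $E_\mu=\pm E_n$, with $E_n=(\Om^2/4+g^2n)^{1/2}$, and $z_\mu\equiv\la\mu|S_z|\mu\ra=\Om/4E_\mu$. For $n=0$ there is one state, with $E_\mu=-\Om/2$ and $z_\mu=-\frac12$. Let $P_\mu=|\mu\ra\la\mu|$.

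The matrix $\Pi=\eta aa^T/g^2$ is a projector with $Q(\Pi)=\beta^\da\beta$. With $\Pi'=1-\Pi$, the dark operators $\Pi'd$ commute with $\beta$ and $\beta^\da$. Insert $1=\Pi+\Pi'$ on both sides of $M_{S_z}$ in $V\equiv V_{S_z}$. The mixed terms change $n$ by one and the others conserve it. Therefore
\begin{equation}\label{Vd}
H_0+V_d=\sum_\mu P_\mu\big[\mathcal E_\mu+Q(L_{z_\mu})\big],\quad V_d\equiv\sum_\mu P_\mu VP_\mu,
\end{equation}
where $L_z=\Pi'M_z\Pi'$ and
\begin{align*}
\mathcal E_\mu={}&E_\mu+\bar\om\big(n-\tfrac12-z_\mu\big)\\
&+\bar A\big[z_\mu(n-\tfrac12)-\tfrac14\big]+\tr_-M_{z_\mu}.
\end{align*}
A bar denotes the average with weights $\eta_la_l^2/g^2$.

Let $\psi_0$ evolve under Eq.~(\ref{Vd}), and take
\begin{equation*}
\psi_1=Y\psi_0,\qquad Y=\sum_{\mu\ne\mu'}\frac{P_\mu VP_{\mu'}}{E_{\mu'}-E_\mu}.
\end{equation*}
Since $[H_0,Y]=V_d-V$, the residual is $R=(YV_d-VY)\psi_0$. Only pairs with $|n-n'|\le1$ contribute to $Y$. From $E_{n+1}-E_n\ge g^2/2E_{n+1}$ and $g\le E_n\le\sqrt nE_1$ for $n\ge1$, such pairs obey
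\begin{equation*}
|E_{\mu'}-E_\mu|^{-1}\le2E_1\sqrt{n'+1}/g^2.
\end{equation*}
The Appendix shows that $\psi_0$ is delocalized and that
\begin{equation}\label{Pmu}
\|P_\mu\psi\|_{(j)}\le C_j(1+n)^{-2}\|\psi\|_{(j+2)},
\end{equation}
with constants depending on a lower bound for $p$. The sums defining $Y$ and $V_d$ thus converge, and both $\|\psi_1\|_{(2)}$ and $\|R\|$ are at most $CE_1/g^2$.

To evaluate Eq.~(\ref{Gdef}), note that $\la\si|P_\mu|\si\ra$ equals $\frac12+2\si z_\mu$ times the projector onto $\beta^\da\beta=n-\frac12-\si$. We obtain
\begin{align}\non
G_{\si\si'}(t)=\sum_{m=0}^\infty\sum_{\mu,\mu'}&\big(\tfrac12+2\si z_\mu\big)\big(\tfrac12+2\si'z_{\mu'}\big)\\
&\times e^{-i(\mathcal E_\mu-\mathcal E_{\mu'})t}D_m(z_\mu,z_{\mu'}),\label{GII}
\end{align}
where $\mu$ has $n=m+\frac12+\si$ and $\mu'$ has $n'=m+\frac12+\si'$. The dark modes enter through
\begin{equation*}
D_m(z,z')=\la0|e^{iQ(L_{z'})t}e^{-iQ(L_z)t}\delta_{\beta^\da\beta,m}|0\ra.
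\end{equation*}
Applying Eq.~(\ref{vac}) with the extra factor $y^{\beta^\da\beta}$, $|y|=1$, gives
\begin{equation}\label{Dm}
\sum_my^mD_m=\frac1{\detm[e^{iL_{z'}t}e^{-iL_zt}+(y-1)\Pi]}.
\end{equation}
As $\Pi$ has rank one, the determinant has the form $F_0-yF_1$, and $D_m=F_1^m/F_0^{m+1}$. The error of this second solution is
\begin{equation}\label{errII}
\|\rho-\rho_0\|_{\tr}\le C_p\big(N^{-1/2}+|\Om|/N\big).
\end{equation}

Equations~(\ref{GI}) and (\ref{GII}), with their error bounds, are our main result. Their ranges overlap, because $\kappa\le2/p$. Using the first for $|\Om|\ge N^{5/6}$ and the second otherwise, {\em the free dynamics at any fixed $p>0$ is obtained for all fields, coupling profiles and initial qubit states, with an error at most $C_pN^{-1/6}$ for $t\le T$}. The error is $O(N^{-1/2})$ for $|\Om|\lesssim\sqrt N$ and for $|\Om|\gtrsim N$. These bounds concern the solution of Eq.~(\ref{ME}), and not the instantaneous rates.

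\section{Decoherence dynamics of the central spin}

Two cases are elementary. For a homonuclear bath ($\om_k=0$) with equal couplings, the determinant in Eq.~(\ref{GI}) involves a rank-one matrix, and
\begin{equation}\label{box}
G(t)=\frac{p\,e^{-i\Om t}}{p\cos(g^2t/\Om)+i\sin(g^2t/\Om)}.
\end{equation}
This is the result of Ref.~\cite{Barnes}. The second case is exact resonance, $\Om=0$. Both states of each doublet then have $z_\mu=0$, and Eq.~(\ref{Dm}) gives $D_m(z,z)=(1-q)q^m$ with $q=(1-p)/(1+p)$. Hence
\begin{equation}\label{Rabi}
G_{\up\up}=(1-q)\sum_mq^m\cos^2\big(g\sqrt{m+1}\,t\big)+O(N^{-1/2}).
\end{equation}
Whatever the couplings, the inhomogeneity does not damp this signal over a number of Rabi periods of order $\sqrt N$. This gives a precise form to the protection by the collective gap discussed in Ref.~\cite{Kurucz}.

We now turn to the free decay for a homonuclear bath with a continuous distribution of couplings. We take $N\to\infty$ first and $t\to\infty$ afterwards. Assume that the spectra
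\begin{equation*}
J_\pm(x)=\sum_{l:\,\eta_l=\pm1}\ha_l^2\,\delta(x-A_l)
\end{equation*}
converge weakly to bounded densities with $J\equiv J_+-J_-\ge0$. Let $\mathcal S$ be the support of $J_++J_-$, and define
\begin{equation*}
\Sigma(w)=\int dx\,\frac{J(x)}{w-x},\qquad\lambda^{-1}=\lim_{N\to\infty}\frac{\Om}{2\alpha^2}.
\end{equation*}
We assume that $\lambda^{-1}$ is finite and that $|\lambda^{-1}-\Sigma(w)|$ is bounded away from zero for nonreal $w$ near $\mathcal S$. This excludes a collective bound state that touches the band.

For $\lambda^{-1}\ne0$, Eq.~(\ref{GI}) gives $|G|=1/|\detm e^{-iMt}|$, where
\begin{equation}\label{M}
M=\bm A+\eta\ha\ha^Tv(\bm A),\qquad v(x)=\lambda.
\end{equation}
For $\lambda^{-1}=0$ we use Eq.~(\ref{Dm}), which involves $e^{-iL(z-z')t}$ with $L=\Pi'\bm A\Pi'$. This case has the same form with $v(x)=(2-x)/p$. Indeed, then $M=\Pi'\bm A+2\Pi$, so that $e^{-iLt}=e^{-iMt}\Pi'+\Pi$ differs from $e^{-iMt}$ by a rank-one term. By Eq.~(\ref{pseudo}), in both cases we need the growth rate of
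\begin{equation*}
\Phi(u_{+-})\equiv\ln\det(1+u_{+-}^\da u_{+-})=2\ln|\detm u|.
\end{equation*}

The limit $N\to\infty$ exists at each $t$. To see this, lay the modes of each sign on a unit interval in order of increasing $A_l$, with lengths proportional to $\ha_l^2$. Then $\ha$ is constant on each interval, and $\bm A$ is a step function that converges almost everywhere. Functions with zero mean on every step decouple. The Dyson series of $e^{i\bm At}u-1$ is generated by finite-rank operators and converges in trace norm, so the determinant converges.

Define $(Eh)(s)=\ha^Te^{-i\bm As}h$ for $0\le s\le t$, and let $E_\pm$ be its restrictions to the two blocks. Their norms obey $\|E_\pm\|^2\le2\pi\sup J_\pm$. By Duhamel's formula, $\chi(s)=\ha^Tv(\bm A)e^{-iMs}h$ satisfies
\begin{equation}\label{Volt}
\chi(s)+i\int_0^sds'f(s-s')\chi(s')=(Evh)(s),
\end{equation}
with $f(s)=\int dx\,vJe^{-ixs}$. This takes the place of the memory equation of Ref.~\cite{JW}. If $\mathcal R$ is its solution operator, then
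\begin{equation}\label{upm}
e^{-iMt}=e^{-i\bm At}\big(1-i\eta E^\da\mathcal REv\big).
\end{equation}

In Laplace space $\mathcal R$ is multiplication by $1/\epsilon(w)$, where $\epsilon=1-\lambda\Sigma$ or $\epsilon=(w-2)\Sigma/p$. In both cases $v/\epsilon=1/(\lambda^{-1}-\Sigma)$. Since $J\ge0$, the zeros $x_b$ of $\epsilon$ are real and simple. By assumption they stay away from $\mathcal S$, so there are finitely many. After the pole terms $Z_b/(w-x_b)$ are subtracted, $1/\epsilon-1$ is bounded in the upper half plane and is $O(1/w)$. By the Paley-Wiener theorem it is the Laplace transform of a square-integrable function $\varrho$. Therefore $\mathcal R$ maps $e^{-ixs}$ to
\begin{equation}\label{three}
\frac{e^{-ixs}}{\epsilon(x+i0)}-e^{-ixs}\!\int_s^\infty\!ds'\varrho(s')e^{ixs'}-\sum_b\frac{Z_be^{-ix_bs}}{x-x_b}.
\end{equation}

Only the first term affects the rate. The third has fixed rank and a norm polynomial in $t$, as does the rank-one term above. By interlacing of singular values, they change $\Phi$ by $O(\ln t)$. By Plancherel's theorem, the second term contributes an operator of Hilbert-Schmidt norm $o(\sqrt t)$ to $u_{+-}$, while the first contributes $O(\sqrt t)$. Mirsky's inequality for singular values implies
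\begin{equation*}
|\Phi(X)-\Phi(X')|\le\|X-X'\|_{\rm HS}(\|X\|_{\rm HS}+\|X'\|_{\rm HS}),
\end{equation*}
so the second term changes $\Phi$ by $o(t)$. We are left with
\begin{equation*}
\Phi=\tr\ln[1+W(f_1)W(f_2)]+o(t).
\end{equation*}
Here $f_1=2\pi J_+$, $f_2=2\pi J_-|v/\epsilon|^2$, and $W(f_i)$ is the operator on $[0,t]$ with kernel $\check f_i(s-s')=\int dx\,f_i(x)e^{-ix(s-s')}/2\pi$.

The last step is Szeg\H o's argument~\cite{Szego}. For bounded symbols of compact support, $W(f_1f_2)-W(f_1)W(f_2)$ is a product of two operators that connect $[0,t]$ with its complement. Their squared Hilbert-Schmidt norms are $\int ds\min(|s|,t)|\check f_i(s)|^2=o(t)$. By induction, $t^{-1}\tr[W(f_1)W(f_2)]^n\to\int dx\,(f_1f_2)^n/2\pi$ for every $n\ge1$. The eigenvalues of the product are nonnegative and bounded, so we may approximate $\ln(1+x)/x$ uniformly by polynomials. The rate $\Gamma\equiv\lim_{t\to\infty}t^{-1}\ln|\detm u|$ is thus
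\begin{equation}\label{Gamma}
\Gamma(\lambda)=\int\frac{dx}{4\pi}\ln\left[1+\frac{4\pi^2J_+(x)J_-(x)}{|\lambda^{-1}-\Sigma(x+i0)|^2}\right].
\end{equation}

For $\lambda^{-1}\ne0$ this is $1/T_2$, to all orders in $\mathcal A/\Om$. The numerator counts resonant nuclear pair flips and vanishes at full polarization. The denominator describes their screening by the polarized bath.

For $\lambda^{-1}=0$, the Cauchy-Schwarz inequality gives $|D_m|\le(1-q)q^m$, so $|F_1/F_0|\le q$. Equation~(\ref{Dm}) at $y=1$ then shows that $D_0(z,z')$ decays at the rate $|z-z'|\Gamma(\infty)$, and $|D_m|\le q^m|D_0|$. For $\sqrt N\ll|\Om|\ll N$ the terms that dominate $G$ have $z-z'\to1$. The revivals in Eq.~(\ref{box}) are therefore bounded by an envelope with the field-independent rate $\Gamma(\infty)$.

For uniform polarization, $J_\pm=(1\pm p)J/2p$. With the phase shift $\delta(x)=\arg[\lambda^{-1}-\Sigma(x+i0)]$,
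\begin{equation}\label{shift}
\Gamma=\int_{\mathcal S}\frac{dx}{4\pi}\ln\Big[1+\frac{1-p^2}{p^2}\sin^2\delta\Big]\le\frac{|\mathcal S|}{2\pi}\ln\frac1p.
\end{equation}
The polarization thus caps the rate independently of the field, whereas the golden-rule rate grows as $\Om^{-2}$. Equation~(\ref{shift}) is a bosonic analogue of the dephasing rate of an impurity in a Fermi gas~\cite{Schmidt}.

As an example, take spin-$1/2$ nuclei in a two-dimensional Gaussian dot, $A_k=e^{-k/\mathcal A}$. Then $\lambda=\mathcal A/4\Om$, $J_\pm=(1\pm p)x$ on $[0,1]$, and
\begin{equation*}
\Sigma(x+i0)=2p\Big[x\ln\frac{x}{1-x}-1-i\pi x\Big].
\end{equation*}
The assumption on $\Sigma$ fails only at $\lambda^{-1}=-2p$, which is zero external field. For $p=0$ we have $\mathcal R=1$, and $|G|^{-2}=\det[1+\lambda^2(E_+E_+^\da)^2]$ is the ring sum of Ref.~\cite{Cywinski}. Equation~(\ref{errI}) justifies that sum for the full Hamiltonian. With $h=\pi\mathcal A/2\Om$, the rate is
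\begin{equation}\label{dot}
\frac1{T_2}=\frac1{4\pi}\Big[\ln(1+h^2)-2+\frac2h\arctan h\Big].
\end{equation}
Its leading term, $\pi\mathcal A^2/48\Om^2$, is the rate of Ref.~\cite{Coish08}. The full expression has no cubic term and no maximum as a function of field, and the decay is exponential. The cubic correction, the maximum and the $t^{-2}$ tail found from the fourth-order memory kernel~\cite{Coish10} are therefore absent from the large-$N$ limit of the unpolarized model.

\section{Leakage elimination in the central spin}

For a fully polarized bath, Ref.~\cite{JW} concluded that an LEO acts only through the time integral of $r(t)$. Equation~(\ref{GI}) shows that partial polarization adds a second requirement. A small $\xi_*$ suppresses flips of the qubit, but the qubit still dephases through $\nu(t)$, which depends on the shape of the pulses.

Consider kicks $e^{-i\varphi S_z}$ applied with period $\tau$, and let $\vartheta=\Om\tau/2$. Between kicks $i\dot\xi+\Om\xi=1$, and each kick multiplies $\xi$ by $e^{i\varphi}$. With $s$ measured from the middle of an interval, the periodic solution and the mean of its real part are
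\begin{align}\label{xik}
\xi(s)&=\frac1\Om\Big[1-\frac{\sin(\varphi/2)}{\sin(\vartheta+\varphi/2)}e^{i\Om s}\Big],\\
\bar\nu&=\frac1\Om\Big[1-\frac{1}{\vartheta\,[\cot\vartheta+\cot(\varphi/2)]}\Big].\label{nubar}
\end{align}

Suppose that $\xi_*=O(\tau)$, that $N\bar\nu$ is bounded, and that $N\tau^2$ is small. As in average Hamiltonian theory~\cite{Haeberlen}, $\nu$ can then be replaced by $\bar\nu$. To prove this, write
\begin{equation*}
u_\si=\exp\Big[-2i\si\eta aa^T\!\int_0^t\!ds\,(\nu-\bar\nu)\Big]\tilde u_\si.
\end{equation*}
The first factor differs from the identity by a rank-one matrix of norm $O(N\tau^2)$. The generator of $\tilde u_\si$ therefore differs from $M_\si+2\si\bar\nu\eta aa^T$ by $O(N\tau^2)$ in trace norm, and so do the corresponding propagators. Since $\|u_{--}^{-1}\|\le1$, the replacement changes $G$ by $O(N\tau^2)$.

When $\Om\sim N$ and $\tau\sim1/N$, a homonuclear bath thus dephases the controlled qubit at the rate $\Gamma(2\alpha^2\bar\nu)$, under the assumptions of Eq.~(\ref{Gamma}). The usual parity kicks, $\varphi=\pi$, leave $\bar\nu=(1-\tan\vartheta/\vartheta)/\Om$, which is generally nonzero. However, $\bar\nu$ vanishes if the angle is tuned to
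\begin{equation}\label{magic}
\cot\frac\varphi2=\frac2{\Om\tau}-\cot\frac{\Om\tau}2.
\end{equation}
For this choice $|\xi(\pm\tau/2)|=\tau/(2|\sin(\varphi/2)|)$. Since $|\dot\zeta|=1$, it follows that $\xi_*\le\tau/|\sin(\varphi/2)|$ and $\kappa=O(N\tau^2)$. The determinant in Eq.~(\ref{GI}) equals one at $\nu=0$, so Eq.~(\ref{errI}) gives
\begin{equation}\label{protect}
\big\|\rho(t)-e^{-i\theta S_z}\rho(0)e^{i\theta S_z}\big\|_{\tr}\le C\big(N^{-1/2}+N^{3/2}\tau^2\big).
\end{equation}
Here $C$ depends on a lower bound for $|\sin(\varphi/2)|$, that is, $\Om\tau$ must stay away from nonzero multiples of $2\pi$.

The bound holds for every polarization and coupling profile, and for unequal $\om_k$. It requires only $\tau\ll N^{-3/4}$, which allows many Larmor periods between pulses when $\Om\sim N$. A constant control with the same integral has $\nu=1/(\Om+\varphi/\tau)$ and leaves a finite decay rate, so {\em the pulse area alone does not determine the protection}. The sequence presupposes a known $\Om$, as in a narrowed bath. Unlike a spin echo~\cite{Yao}, it uses only longitudinal fields and does not refocus a static spread of $\Om$.

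\section{Conclusion}

We have extended the central-spin master equation from full to partial polarization, for inhomogeneous couplings and bath spins of any length. Its solution is given by Eqs.~(\ref{GI}) and (\ref{GII}), with errors that vanish as a power of $N$. It yields the all-orders rate~(\ref{Gamma}) and the tuned LEO sequence~(\ref{magic}).

Unlike the fully polarized solution, ours is exact only as $N\to\infty$. The constants are not optimized and grow with $T$, so the rates do not describe arbitrarily late times at fixed $N$. The spread of nuclear Larmor frequencies must be on the scale of the largest coupling, which excludes several isotopes in a strong field. Finally, we have not solved the free dynamics at $t\sim N/\mathcal A$ when $p$ and $\Om/\mathcal A$ both tend to zero.

\appendix*
\section{Error estimates}

We use a standard property of Fock space. Let $O$ be linear in $b,b^\da$ with a coefficient vector of bounded norm. Alternatively, let it be a normal-ordered quadratic form with a bounded constant, a bounded number-conserving matrix, and pair matrices of bounded Hilbert-Schmidt norm. Then
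\begin{equation}\label{std}
\|O\psi\|_{(j)}\le C_j\|\psi\|_{(j+1)},
\end{equation}
independently of the number of modes.

{\em Proof of Eq.~(\ref{bound}).} At site $k$, dropping its index where possible, map the boson states $|n_+,n_-\ra$ to spin states by
\begin{equation*}
\W_k|n,0\ra=\frac{(I^+)^n|m\ra}{\sqrt{n!\,c_+^n}},\qquad
\W_k|0,n\ra=\frac{(I^-)^n|m\ra}{\sqrt{n!\,c_-^n}},
\end{equation*}
and $\W_k|n_+,n_-\ra=0$ if $n_+n_->0$. The images are orthogonal. Their norms are at most one, because
\begin{equation*}
(I\mp m-j)(I\pm m+1+j)\le(j+1)c_\pm.
\end{equation*}
Thus $\W=\bigotimes_k\W_k$ is a contraction. It is an isometry on states with $n_k\equiv n_{k+}+n_{k-}\le1$ at every site.

Since $I^z\W_k=\W_k(m+n_+-n_-)$, only the flip-flop terms contribute to $H\W-\W H_b$. They do so through
\begin{equation*}
\Xi_k^\mp=I^\mp\W_k-\W_k\big(\sqrt{c_\pm}\,b_\pm+\sqrt{c_\mp}\,b_\mp^\da\big).
\end{equation*}
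These operators are bounded, as $\W_k$ vanishes for $n_k>2I$. Direct substitution shows that they annihilate $|0,0\ra$, $|1,0\ra$ and $|0,1\ra$, and that $\la m|\Xi_k^\mp=0$.

Write $(H\W-\W H_b)\psi=\sum_k\chi_k$, with one term for each site, and let $\pi_k=1-|m_k\ra\la m_k|$. Then $\chi_k=\pi_k\chi_k$. In a Zeeman basis state, at most $\sum_k\pi_k$ of the $\chi_k$ have nonzero amplitude. The Cauchy-Schwarz inequality and $\pi_k\W_k=\W_k1_{n_k\ge1}$ give
\begin{gather*}
\Big\|\sum_k\chi_k\Big\|^2\le\sum_{k,k'}\la\chi_k|\pi_{k'}|\chi_k\ra\le C\mathcal D(\psi)^2,\\
\mathcal D(\psi)^2\equiv\sum_k\|1_{n_k\ge2}\psi\|_{(1)}^2.
\end{gather*}
For any vector, $\mathcal D(\psi_1)\le\|\psi_1\|_{(2)}$. For a delocalized one, $1_{n_k\ge2}\le n_k(n_k-1)$ and $\ha_l^2\le C/N$ yield
\begin{equation*}
\mathcal D(\psi_0)^2\le C\sum_k\sum_{l,l'\in k}\ha_l^2\ha_{l'}^2\le C/N.
\end{equation*}
By Duhamel's formula, the exact state $\Psi$ obeys
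\begin{align*}
\|\Psi(t)-\W\psi_0(t)\|\le{}&\|\psi_1(0)\|+\|\psi_1(t)\|\\
&+\int_0^t\!ds\,\big[\|R\|+C\mathcal D(\psi_0+\psi_1)\big].
\end{align*}
Finally, $\W$ acts only on the bath, and the part of $\psi_0$ with some $n_k\ge2$ has norm at most $\mathcal D(\psi_0)$. The reduced states of $\W\psi_0$ and $\psi_0$ therefore differ by $O(N^{-1/2})$. This proves Eq.~(\ref{bound}). The argument is unchanged in the rotating frame.

{\em Quadratic evolutions preserve delocalization.} For a matrix written as $X_{ll'}=x_l\delta_{ll'}+\ha_lx_{ll'}\ha_{l'}$, let $\|X\|_*$ be the infimum of $\max|x_l|+\max|x_{ll'}|$ over such representations. This norm is submultiplicative because $\sum_l\ha_l^2=1$. Since $\|M_z\|_*\le3/2$ and $\|\Pi\|_*\le1/p$, we have $\|e^{-iL_zt}\|_*\le C_p$.

For the matrices $u_\si$ of Eq.~(\ref{GI}), put $s=2\si\int_0^tds'\,\nu$ and
\begin{equation*}
u_0=e^{-is\eta aa^T}=1+\frac{e^{-ig^2s}-1}{p}\,\eta\ha\ha^T,
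\end{equation*}
understood as a limit when $p=0$. Then $\|u_0^{\pm1}\|_*\le1+\kappa$. The matrix $u_0^{-1}u_\si$ is generated by $u_0^{-1}M_\si u_0$, so
\begin{equation*}
\|u_\si\|_*\le(1+\kappa)\exp\big[\tfrac32(1+\kappa)^2T\big].
\end{equation*}

Whenever $\|u\|_*\le C$, we have $\mathcal U^\da b_l\,\mathcal U=x_lb_l+\ha_l\ell_l$. Here $|x_l|\le C$, and $\ell_l$ is linear in $b_{l'},b_{l'}^\da$ with coefficients at most $C|\ha_{l'}|$. Hence $\mathcal U^\da\hat n\,\mathcal U$ satisfies Eq.~(\ref{std}), and
\begin{equation*}
\|\mathcal U\psi\|_{(j)}=\|(\mathcal U^\da\hat n\,\mathcal U+1)^j\psi\|\le C_j\|\psi\|_{(j)}.
\end{equation*}
Now move $b_l$ and $b_lb_{l'}$ to the right of $\mathcal U$, and use $|[b_l,\ell_{l'}]|\le C|\ha_l|$. Every resulting term obeys the bounds~(\ref{deloc}) if $\psi$ does. So $\mathcal U$ multiplies the constants of a delocalized vector by bounded factors. In particular, $\phi_\si$ is delocalized.

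{\em The resonant state.} The mode $\beta$ arises from two normalized combinations of the $b_l$ by a two-mode squeezing with coefficients at most $p^{-1/2}$. The number operators before and after squeezing each satisfy Eq.~(\ref{std}) in terms of the other, so they define equivalent norms. The new one is $\beta^\da\beta$ plus a nonnegative dark part. The projector $P_\mu$ acts only on the qubit and on $\beta$, and is supported on $\beta^\da\beta\in\{n-1,n\}$. This gives Eq.~(\ref{Pmu}). The single and double commutators of $P_\mu$ with $\beta$ and $\beta^\da$ obey the same bound, with $j+3$ on the right.

Next, $b_l-(a_l/g)\beta$ for $\eta_l=1$ and $b_l+(a_l/g)\beta^\da$ for $\eta_l=-1$ commute with $\beta$ and $\beta^\da$, and hence with $P_\mu$. Each commutator of $b_l$ with $P_\mu$ therefore brings a factor $|a_l|/g=|\ha_l|/\sqrt p$. It follows that $P_\mu\psi_0(0)$ is delocalized, with constants $C_j(1+n)^{-2}$. These are summable over $\mu$, and so
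\begin{equation*}
\psi_0(t)=\sum_\mu e^{-i\mathcal E_\mu t}e^{-iQ(L_{z_\mu})t}P_\mu\psi_0(0)
\end{equation*}
is delocalized as well.

\end{document}
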